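# Diophantine exponents of manifolds of matrices without quantitative non-divergence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aka, Breuillard, Rosenzweig and de Saxcé computed the almost sure Diophantine exponent of an analytic manifold of matrices whose Zariski closure is defined over $\mathbb Q$. We give a short, self-contained proof, with arbitrary weights. The Kleinbock–Margulis non-divergence theorem is replaced by a half-page lemma: for a submodular family of functions of bounded mean oscillation, the mean of the infimum is close to the infimum of the means. We also deduce their theorem on nilpotent Lie groups, without representation theory.

## 1. Introduction

### Statements

Fix weights $\alpha_1\ge\dots\ge\alpha_d>0$ and $\alpha'_1\ge\dots\ge\alpha'_m>0$. Put $|v|=\max|v_i|^{1/\alpha_i}$ on $\mathbb R^d$ and $|y|'=\max|y_j|^{1/\alpha'_j}$ on $\mathbb R^m$. The exponent of a real $m\times d$ matrix $x$ is
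$$\beta(x)=\inf\Big\{\beta>0:\ \inf_{v\in\mathbb Z^d\setminus\{0\}}|v|^\beta\,|xv|'>0\Big\}\in[0,\infty].$$

For a subspace $W\subset\mathbb R^d$, let $\psi(W)$ be the sum of the $\alpha_i$ over those $i$ that occur as the position of the *last* nonzero coordinate of a vector of $W$. For $F\subset\mathbb R^m$, let $\phi(F)$ be the sum of the $\alpha'_j$ over those $j$ that occur as the position of the *first* nonzero coordinate of a vector of $F$.

Let $U$ be a connected real-analytic manifold of dimension $N$, let $\Phi$ be an analytic map from $U$ to the real $m\times d$ matrices, and let $M=\Phi(U)$. "Almost every" refers to Lebesgue measure in charts. Set
$$a(W)=\min_{x\in M}\psi(W\cap\ker x),\qquad b(W)=\max_{x\in M}\phi(xW),\qquad \tau=\max_{W\neq0}\frac{a(W)}{b(W)}.$$
If $b(W)=0$, then $a(W)>0$ and the ratio is $\infty$. Let $\tau_{\mathbb Q}$ be the same maximum over rational subspaces. In the language of [1], $M$ lies in the *pencil* $\mathcal P_{W,a,b}$ exactly when $a\le a(W)$ and $b\ge b(W)$.

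Let $\theta(x)$ be the vector of all minors of $x$. The *Plücker closure* of $M$ is $\mathcal H(M)=\{y:\theta(y)\in\operatorname{span}\theta(M)\}$.

**Theorem A** ([1, Theorems 1.2, 1.4, 1.5 and 1.10]).

1. *For almost every $u\in U$, the exponent $\beta(\Phi(u))$ equals $\hat\beta:=\inf_{y\in\mathcal H(M)}\beta(y)$.*
2. *We have $\tau_{\mathbb Q}\le\hat\beta\le\tau$.*
3. *If the Zariski closure of $M$ is defined over $\mathbb Q$, then $\tau_{\mathbb Q}=\hat\beta=\tau$.*

When all weights are $1$, part 3 says that
$$\hat\beta=\max\Big\{\frac{\dim W}{r}-1:\ W\ne0,\ \dim xW\le r\text{ for all }x\in M\Big\},$$
and that a rational $W$ attains the maximum.

"Defined over $\mathbb Q$" has its standard meaning: the ideal of polynomials vanishing on $M$ is generated by rational polynomials. This is the property used in the proof in [1]. Being merely the real zero set of rational polynomials is not enough, since the line $x_2^3=2x_1^3$ has $\tau_{\mathbb Q}=1$ and $\tau=\infty$.

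Next, let $G$ be a connected, simply connected nilpotent Lie group of class $s$, with a rational structure on its Lie algebra $\mathfrak g$. By [4], a left-invariant geodesic metric on $G$ comes from a norm on a generating subspace $V^1\subset\mathfrak g$. Fix one with $V^1$ rational. For $\mathbf g\in G^k$, let $\ell$ be the word length and $B(n)$ the size of the ball of radius $n$ in the group generated by $\mathbf g$. Let $\beta(\mathbf g)$ be the infimum of those $\beta>0$ for which $\operatorname{dist}(\gamma,1)>B(\ell(\gamma))^{-\beta}$ for all but finitely many $\gamma$ in this group.

**Theorem B** ([1, Theorem 1.13]). *For each $k\ge1$, the exponent $\beta(\mathbf g)$ is almost everywhere equal to a rational number $\hat\beta_k$. There are polynomials $P,\eta$ of degree $s$ with rational coefficients, and an integer $k_1$ depending only on $\dim G$, such that $\hat\beta_k=P(k)/\eta(k)$ for $k\ge k_1$.*

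### Earlier proofs

The case $m=1$ of Theorem A contains Mahler's conjecture, proved by Sprindžuk, and the extremality of nondegenerate analytic manifolds, proved by Kleinbock and Margulis [13]. Sufficient conditions for extremality of manifolds of matrices were given in [3]. Kleinbock [12] proved that the unweighted exponent is almost everywhere constant. The dependence on the Plücker closure was found independently in [1] and [7].

The proof in [1] rests on the quantitative non-divergence theorem of [13], in Kleinbock's form [11]. That theorem is proved by an induction on flags of sublattices, combined with Besicovitch coverings. De Saxcé [15] gave another proof of it, using Harder–Narasimhan filtrations and Grayson polygons. The paper [7] has its own argument with flags. Breuillard and de Saxcé [5] recover Theorem A and extend it to algebraic numbers, using both quantitative non-divergence and Schmidt's subspace theorem.

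### What is new

The new ingredient is Lemma 1, which takes the place of quantitative non-divergence. It needs no flags of sublattices, no induction on rank and no covering theorem. It gives less: the mean depth in the cusp at time $t$ is $O(\sqrt t)$, where [13] gives $O(1)$. This loss does not affect exponents.

There are two smaller simplifications. Working with the graph of $x$ removes the Schubert cells and the point-dependent flows of [1]. In Theorem B, counting subsets of variables replaces highest weights and Weyl's dimension formula.

The proof of Theorem A uses only linear algebra, basic analysis, Minkowski's convex body theorem, and the fact that the fixed field of $\operatorname{Aut}(\mathbb C)$ is $\mathbb Q$.

Several ideas are borrowed. That submodularity leaves at most one very short subspace in each dimension goes back to Stuhler and Grayson [9]. Exploiting this through a correction quadratic in the dimension comes from the Margulis functions of Eskin, Margulis and Mozes [8]; see [2] for a logarithmic version. Lemma 2 is a form of the $(C,\alpha)$-good property of [13], and Lemma 4 is Dani's correspondence. Growth rates are treated as in [5, §1.2]. The use of Galois and $\mathrm{GL}_k$ symmetry, and the reduction of Theorem B to Theorem A, come from [1].

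## 2. The averaging lemma

Write $\mathbb E_Q$ for the mean over a cube $Q$. The dyadic cubes of generation $j$ in a closed cube $Q_0\subset\mathbb R^N$ are obtained by halving all sides $j$ times.

**Lemma 1.** *Let $h_W:Q_0\to\mathbb R$ be continuous functions, indexed by the rational subspaces $W\subset\mathbb R^d$ and uniformly bounded below. Let $C>0$, let $n\ge1$ be an integer, and suppose that for all $W,W'$:*

- *(i) $h_{W+W'}+h_{W\cap W'}\le h_W+h_{W'}$;*
- *(ii) $\mathbb E_Q|h_W-\mathbb E_Qh_W|\le C$ for every dyadic cube $Q$;*
- *(iii) $h_W$ varies by at most $C$ on each dyadic cube of generation $n^2$.*

*Then*
$$\mathbb E_{Q_0}\inf_Wh_W\ \ge\ \inf_W\mathbb E_{Q_0}h_W-(2^Nd^2+d+2)\,Cn.$$

*Proof.* Put $K=2^NCn$, and for a dyadic cube $Q$ define
$$F_Q(W)=\mathbb E_Qh_W-K(\dim W)^2,\qquad \mu(Q)=\inf_WF_Q(W).$$
Call $W$ *critical* for $Q$ if $F_Q(W)<\mu(Q)+K$.

There is at most one critical subspace of each dimension. Indeed, if $W\ne W'$ have dimension $k$, then their sum and intersection have dimensions $k\pm j$ with $j\ge1$, and (i) gives
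$$F_Q(W)+F_Q(W')\ge F_Q(W+W')+F_Q(W\cap W')+2Kj^2\ge2\mu(Q)+2K.$$

Let $R\subset Q$ be a dyadic cube $n$ generations below $Q$. By (ii), the mean of $h_W$ changes by at most $2^NC$ in one generation, so $|F_R(W)-F_Q(W)|\le K$. Thus $F_R(W)\ge\mu(Q)$ unless $W$ is critical for $Q$. Therefore
$$\mu(R)\ge\mu(Q)-\sum_{W\text{ critical for }Q}|\mathbb E_Rh_W-\mathbb E_Qh_W|.$$
Averaging over $R$ and using (ii), we find that the mean of $\mu(R)$ is at least $\mu(Q)-(d+1)C$.

Apply this $n$ times. The mean of $\mu$ over the cubes of generation $n^2$ is at least $\mu(Q_0)-(d+1)Cn$. On each such cube $R$ we have $\inf_Wh_W\ge\mu(R)-C$, by (iii). Finally, $\mu(Q_0)\ge\inf_W\mathbb E_{Q_0}h_W-Kd^2$. ∎

## 3. Logarithms of analytic maps

The next lemma will supply hypothesis (ii). All cubes are closed and parallel to the coordinate axes.

**Lemma 2.** *Let $\mathcal F$ be a finite-dimensional space of analytic maps from $U$ to a Euclidean space. Every point of $U$ is interior to a coordinate cube $Q_0$ with the following property. There is $C$ such that, for all nonzero $f\in\mathcal F$ and all cubes $Q\subset Q_0$,*
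$$\max_Q\log\|f\|\le\mathbb E_Q\log\|f\|+C.$$

*Proof.* By analyticity and finite dimension, there is $l$ such that no nonzero $f\in\mathcal F$ has all derivatives of order $\le l$ equal to zero at the given point. Normalize $f$ to lie on the unit sphere of $\mathcal F$. By compactness, at every nearby point some derivative of order $\le l$ has norm $\gg1$, while those of order $l+1$ have norm $\ll1$. These bounds are uniform in $f$.

For a nearby cube $Q=u+r[0,1]^N$, let $P$ be the Taylor polynomial of degree $l$ of $z\mapsto f(u+rz)$ at $0$, and let $T=\max_{[0,1]^N}\|P\|$. Then $T\gg r^l$, so on $[0,1]^N$ we have
$$\|f(u+rz)-P(z)\|\ll r^{l+1}\ll rT.\tag{1}$$

All norms on the polynomials of degree $\le l$ are equivalent, so $P$ has Lipschitz constant $\ll T$. Hence there is a fixed integer $q\ge2$ such that, when $[0,1]^N$ is cut into $q^N$ equal cubes, $\|P\|\ge T/2$ throughout one of them. By equivalence of norms again, there is a fixed $\delta\in(0,1/6]$ such that $\max\|P\|\ge3\delta T$ on each of them.

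Take $Q_0$ so small that the error in (1) is at most $\delta T$. Then, for every $Q\subset Q_0$, the $q^N$ parts $Q'$ of $Q$ satisfy
$$\max_{Q'}\|f\|\ge\delta\max_Q\|f\|\ \text{ for every }Q',\qquad \min_{Q'}\|f\|\ge\delta\max_Q\|f\|\ \text{ for some }Q'.$$
So, for $j\ge0$, the set where $\|f\|<\delta^{j+1}\max_Q\|f\|$ misses one part. In every other part $Q'$ it lies in the set where $\|f\|<\delta^j\max_{Q'}\|f\|$. By induction, $\|f\|<\delta^j\max_Q\|f\|$ on a proportion at most $(1-q^{-N})^j$ of $Q$. Summing over $j$ proves the lemma with $C=q^N\log(1/\delta)$. ∎

## 4. Volumes

Fix $\beta>0$. For $t\ge0$ define an injective linear map $g_t(x):\mathbb R^d\to\mathbb R^{m+d}$ by
$$g_t(x)v=\big(e^{\beta\alpha'_1t}(xv)_1,\dots,e^{\beta\alpha'_mt}(xv)_m,\ e^{-\alpha_dt}v_d,\dots,e^{-\alpha_1t}v_1\big).$$
Write $e^{c_it}$ for the factor in position $i$, so that $c_1\ge\dots\ge c_{m+d}$. Put $c_S=\sum_{i\in S}c_i$.

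We allow complex subspaces $W\subset\mathbb C^d$, with Hermitian norms. The definitions of $\psi,\phi,a,b$ still make sense, and complexifying a real subspace does not change their values.

Let $w=v_1\wedge\dots\wedge v_k$ be the wedge of a basis of $W$, with $w=1$ if $W=0$. Then
$$\|g_t(x)w\|^2=\sum_{|S|=k}e^{2c_St}\,|p_S(x,w)|^2,\tag{2}$$
where $p_S(x,w)$ is the minor, on the rows $S$, of the matrix with columns $g_0(x)v_i$. This is a polynomial in $(x,w)$ with integer coefficients, linear in $w$. As a function of $x$, it is either constant or a linear combination of minors of $x$.

Given $W$ and $W'$, extend a basis of $W\cap W'$ to bases of $W$ and of $W'$. Let the three wedges be $z$, $z\wedge y$ and $z\wedge y'$. Then $z\wedge y\wedge y'$ represents $W+W'$, and for $g=g_t(x)$,
$$\|gz\|\,\|g(z\wedge y\wedge y')\|\le\|g(z\wedge y)\|\,\|g(z\wedge y')\|.\tag{3}$$
Indeed, after dividing by $\|gz\|^2$ and projecting onto the orthogonal complement of $g(W\cap W')$, this is Hadamard's inequality $\|\xi\wedge\xi'\|\le\|\xi\|\|\xi'\|$ for decomposable $\xi,\xi'$.

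Call $x\in M$ *generic for $W$* if each $p_S(\cdot,w)$ that does not vanish identically on $M$ is nonzero at $x$. This condition does not involve $\beta$. It holds on a dense open subset of $U$.

**Lemma 3.** *Put $\sigma(W)=\beta\,b(W)-a(W)$. Every $x$ generic for $W$ attains both $a(W)$ and $b(W)$, and*
$$\sigma(W)=\max\{c_S:\ p_S(\cdot,w)\not\equiv0\text{ on }M\}.\tag{4}$$
*Moreover, $\sigma(W+W')+\sigma(W\cap W')\le\sigma(W)+\sigma(W')$.*

*Proof.* For any $x$, take a basis of $g_0(x)W$ in echelon form, and let $I$ be the set of positions of the first nonzero coordinates. At time $t$, the basis vector with leading position $i$ has length $\ll e^{c_it}$. Hence $\|g_t(x)w\|\ll e^{c_It}$. The minor on the rows $I$ is triangular and nonzero, so the reverse bound also holds.

The leading entry of $g_0(x)v$ is the first nonzero coordinate of $xv$ if $xv\ne0$, and the last nonzero coordinate of $v$ otherwise. This identifies $c_I$, and with (2) we get
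$$\lim_{t\to\infty}\frac{\log\|g_t(x)w\|}{t}=\beta\phi(xW)-\psi(W\cap\ker x)=\max\{c_S:p_S(x,w)\ne0\}.\tag{5}$$

A generic $x$ maximizes the right side over $M$, for every $\beta>0$. Letting $\beta\to0$ and $\beta\to\infty$ shows that it attains $a(W)$ and $b(W)$. This gives (4). For the last claim, take $x$ generic for all four subspaces and let $t\to\infty$ in (3). ∎

For rational $W$, let $w$ be the wedge of a $\mathbb Z$-basis of $W\cap\mathbb Z^d$, and set
$$h_t(x,W)=\log\|g_t(x)w\|,\qquad H_t(x)=\inf_{W\text{ rational}}h_t(x,W).$$
Since $\|g_t(x)v\|\ge e^{-\alpha_1t}\|v\|$ and $h_t(x,0)=0$, we have $-d\alpha_1t\le H_t(x)\le0$. By (2), $H_t(x)$ is Lipschitz in $t$.

**Lemma 4.** *(a) If $\beta(x)<\beta$, then $H_t(x)$ is bounded for $t\ge0$. (b) If $H_t(x)/t\to0$, then $\beta(x)\le\beta$.*

*Proof.* The two blocks of $g_t(x)v$ have quasi-norms $e^{\beta t}|xv|'$ and $e^{-t}|v|$.

(a) The product $(e^{-t}|v|)^\beta\, e^{\beta t}|xv|'=|v|^\beta|xv|'$ is bounded away from zero on $\mathbb Z^d\setminus\{0\}$. So $\|g_t(x)v\|\gg1$, uniformly in $t$ and $v$. By Minkowski's theorem, the covolumes of the lattices $g_t(x)(W\cap\mathbb Z^d)$ are then $\gg1$.

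(b) Suppose $\beta(x)>\beta'>\beta$. For each $n$ there is a nonzero integer vector $v$ with $|xv|'\le R^{-\beta'}$, where $R=n|v|\ge n$. Fix $\kappa$ with $1<\kappa<\beta'/\beta$, and take $t=\kappa\log R$. The two quasi-norms are at most $R^{\beta\kappa-\beta'}$ and $R^{1-\kappa}$, and both exponents are negative. Since $H_t(x)\le\log\|g_t(x)v\|$, we get $\liminf H_t(x)/t<0$. ∎

## 5. Proof of Theorem A

Let $\mathcal F$ be the space of maps from $U$ to the exterior algebra of $\mathbb R^{m+d}$ whose coordinates are linear combinations of $1$ and the minors of $\Phi$. It is finite-dimensional and contains every map $u\mapsto g_t(\Phi(u))w$. Countably many of the cubes given by Lemma 2 cover $U$, so we may work in one such cube $Q_0$. Implied constants below are independent of $t$ and $W$.

**Proposition 5.** *Suppose that*
$$\max_{u\in Q_0}h_t(\Phi(u),W)\ge-O(1)\quad\text{for all }t\ge0\text{ and all rational }W.\tag{6}$$
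*Then $\beta(\Phi(u))\le\beta$ for almost every $u\in Q_0$.*

*Proof.* Fix $t\ge1$. We check the hypotheses of Lemma 1 for $h_W(u)=h_t(\Phi(u),W)$.

(i) In (3), take $\mathbb Z$-bases of the integer points of $W\cap W'$, $W$ and $W'$. Then $z\wedge y\wedge y'$ is a nonzero integer multiple of the wedge attached to $W+W'$, which gives (i).

(ii) By Lemma 2, $\mathbb E_Q|h_W-\mathbb E_Qh_W|\le2(\max_Qh_W-\mathbb E_Qh_W)\ll1$.

(iii) If the operator norm of $x-y$ is at most $e^{-(\alpha_1+\beta\alpha'_1)t}$, then
$$\|g_t(x)v-g_t(y)v\|\le e^{-\alpha_1t}\|v\|\le\|g_t(y)v\|.$$
So the linear map $g_t(y)v\mapsto g_t(x)v$ has norm at most $2$, and $h_t(x,W)\le h_t(y,W)+d\log2$. Since $\Phi$ is Lipschitz on $Q_0$, (iii) holds for some $n\ll\sqrt t$.

By (6) and Lemma 2, $\mathbb E_{Q_0}h_W\ge-O(1)$. As $H_t\le0$, Lemma 1 gives
$$\mathbb E_{Q_0}|H_t\circ\Phi|\ll\sqrt t.$$
Hence $\sum_jj^{-4}|H_{j^4}\circ\Phi|$ is integrable. For almost every $u$, therefore, $H_t(\Phi(u))/t\to0$ along $t=j^4$. The same holds along all $t$, because $H_t$ is Lipschitz in $t$ and $(j+1)^4/j^4\to1$. Now apply Lemma 4(b). ∎

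**Proof of part 1.** Let $\beta>\hat\beta$, and choose $y\in\mathcal H(M)$ with $\beta(y)<\beta$. By analyticity, $\theta(\Phi(Q_0))$ and $\theta(M)$ have the same span. So $\theta(y)$ is a linear combination of finitely many $\theta(x_i)$ with $x_i\in\Phi(Q_0)$.

Each $p_S(\cdot,w)$ is constant or linear in $\theta$, so (2) gives $\|g_t(y)w\|\ll\max_i\|g_t(x_i)w\|$. By Lemma 4(a) applied to $y$, condition (6) holds. Letting $\beta$ decrease to $\hat\beta$ along a sequence, we get $\beta(\Phi(u))\le\hat\beta$ almost everywhere. The reverse inequality holds everywhere, since $M\subset\mathcal H(M)$.

**Proof of part 2.** Let $x\in M$ and $\beta>\beta(x)$. For rational $W$, the limit in (5) is nonnegative by Lemma 4(a), so $\sigma(W)\ge0$. Thus $\beta\ge\tau_{\mathbb Q}$. It follows that $\beta(x)\ge\tau_{\mathbb Q}$ for every $x\in M$.

Now let $\beta>\tau$, so that $\sigma(W)\ge0$ for every real $W$. By (4) and analyticity, the function
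$$\rho(w)=\max\{|p_S(\Phi(u),w)|:\ u\in Q_0,\ c_S\ge0\}$$
is positive at every nonzero real decomposable $w$. It is continuous and homogeneous, and the unit decomposable vectors form a compact set. So for nonzero integral decomposable $w$,
$$\max_{u\in Q_0}\|g_t(\Phi(u))w\|\ge\rho(w)\gg\|w\|\ge1.$$
This is (6), so $\hat\beta\le\beta$.

**Proof of part 3.** Let $0<\beta<\tau$. On complex subspaces, $\sigma$ takes finitely many values and its minimum is negative. By Lemma 3, the sum of two minimizers is a minimizer. Hence there is a largest minimizer $W_0$, and $W_0\neq0$.

A complex polynomial vanishing on $M$ is a complex linear combination of rational polynomials vanishing on $M$. So it still vanishes on $M$ after a field automorphism of $\mathbb C$ is applied to its coefficients. Since the $p_S$ have integer coefficients, (4) shows that $\sigma$ is invariant under $\operatorname{Aut}(\mathbb C)$.

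Therefore $W_0$ is invariant. Its reduced echelon basis is unique, so it is fixed by $\operatorname{Aut}(\mathbb C)$ and is rational. Since $\sigma(W_0)<0$, we have $\tau_{\mathbb Q}\ge a(W_0)/b(W_0)>\beta$. Thus $\tau_{\mathbb Q}=\tau$. ∎

## 6. Proof of Theorem B

**Rationality.** Let $L_k$ be the real Lie algebra of maps $\mathfrak g^k\to\mathfrak g$ generated by the projections $\mathsf x_1,\dots,\mathsf x_k$. It is graded, with degrees $1,\dots,s$. Identify it with $\mathbb R^d$ using a basis of bracket monomials, each weighted by its degree. These monomials are polynomial maps with rational coefficients, so the structure constants are rational.

Identify $\mathfrak g$ with $\mathbb R^m$ using a rational basis adapted to the filtration $V^{i+1}=V^i+[V^1,V^i]$. Weight each basis vector by the least $i$ for which it lies in $V^i$. Order both bases by decreasing weight.

Let $\Lambda$ be the subgroup of the simply connected group $\exp L_k$ generated by the $\exp\mathsf x_i$. We use three classical facts.

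- Near $Y=0$, we have $\operatorname{dist}(\exp Y,1)\asymp|Y|'$ (the ball-box theorem [14]).
- For some integer $D\ge1$, we have $D\mathbb Z^d\subset\log\Lambda\subset D^{-1}\mathbb Z^d$ (Mal'cev's theory; see [6, Chapter 5]).
- The word length of $\lambda\in\Lambda$ is $\asymp|\log\lambda|$ (Guivarc'h [10]).

By the last two, the ball of radius $n$ in $\Lambda$ has size $\asymp n^{\eta(k)}$, where $\eta(k)=\psi(L_k)$.

For $X\in U=\mathfrak g^k$, let $\Phi(X):L_k\to\mathfrak g$ be evaluation at $X$. For almost every $X$ this Lie algebra homomorphism is injective on $\mathbb Q^d$. It then identifies $\Lambda$ with the group generated by $\mathbf g=(\exp X_i)_i$, and the three facts give $\beta(\mathbf g)=\beta(\Phi(X))/\eta(k)$.

The map $\Phi$ is polynomial with rational coefficients, so the Zariski closure of its image is defined over $\mathbb Q$. By Theorem A, $\hat\beta_k=\tau/\eta(k)$. This is rational, because the weights are integers and $b(W)>0$ for $W\ne0$.

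**Stability.** Assume $k\ge\dim\mathfrak g$, so that also $k\ge s$. For $W\subset L_k$, let $W^{\ge i}$ be the intersection of $W$ with the sum of the components of degree $\ge i$. Then $\psi(W)=\sum_{i=1}^s\dim W^{\ge i}$. Let $[W]\subset\mathfrak g$ be the span of all values of all maps in $W$. For a subspace $\mathfrak h\subset\mathfrak g$, let $L_k(\mathfrak h)$ consist of the maps in $L_k$ with values in $\mathfrak h$.

The group $\mathrm{GL}_k(\mathbb R)$ acts on $L_k$ by linear substitution. It preserves degrees and permutes the evaluation maps, so it preserves $a$ and $b$, on complex subspaces too.

By continuity, an invariant subspace $W$ is stable under all linear substitutions. If the entries of $X$ span $\mathfrak g$, then every tuple arises from $X$ by such a substitution, so $\Phi(X)W=[W]$. The same applies to each $W^{\ge i}$. Taking $\Phi(X)$ also generic for $W$, we get
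$$b(W)=\phi([W]),\qquad a(W)=\sum_{i=1}^s\big(\dim W^{\ge i}-\dim[W^{\ge i}]\big).\tag{7}$$

The maximum $\tau$ is attained at some $L_k(\mathfrak h)$. If $\tau=0$, take $\mathfrak h=\mathfrak g$. Otherwise, take $\beta<\tau$ so close to $\tau$ that the subspace $W_0$ of Section 5 attains $\tau$. As the largest minimizer of $\sigma$, it is $\mathrm{GL}_k(\mathbb R)$-invariant. Enlarging $W_0$ to $L_k([W_0])$ leaves $b$ unchanged and does not decrease $a$.

Now fix $\mathfrak h$ and $i$. The space $L_k(\mathfrak h)^{\ge i}$ is stable under scaling each variable, so it is the direct sum of its multihomogeneous components. Group these by the set of variables they involve. Such a set has $j\le s$ elements, and every $j$-element set contributes a copy of the same subspace $E_{ij}\subset L_j$. Hence
$$\dim L_k(\mathfrak h)^{\ge i}=\sum_{j=1}^s\binom kj\dim E_{ij},\qquad [L_k(\mathfrak h)^{\ge i}]=\sum_{j=1}^s[E_{ij}].$$

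In particular, whether $L_k(\mathfrak h)$ is nonzero does not depend on $k$. When it is nonzero, (7) shows that its ratio $a/b$ is a rational polynomial $P_{\mathfrak h}(k)$ of degree at most $s$. These polynomials belong to a finite list depending only on $\dim\mathfrak g$. So one of the $P_{\mathfrak h}$, call it $P$, is the largest for all $k\ge k_1(\dim\mathfrak g)$, and then $\tau=P(k)$.

Taking $\mathfrak h=\mathfrak g$ shows that $\eta(k)$ is a rational polynomial. It has degree $s$, because $[\mathsf x_1,[\mathsf x_2,\dots,\mathsf x_s]]\ne0$. By (7), $P_{\mathfrak g}=(\eta-\text{const})/\phi(\mathfrak g)$. Since $P(k)\ge P_{\mathfrak g}(k)$ for large $k$, the polynomial $P$ also has degree $s$. ∎
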